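\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\Ralpha}{\sim_\alpha}
\newcommand{\Linf}{L^\infty}
\newcommand{\linf}{\ell^\infty}

\numberwithin{equation}{section}

\begin{document}

\title[Ergodic quantum actions with a matrix summand]{An elementary proof of finiteness for ergodic quantum actions with a matrix summand}
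\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Commer, Kasprzak, Skalski and So{\l}tan proved that a von Neumann algebra which has a matrix algebra as a direct summand and carries an ergodic action of a compact quantum group is finite-dimensional. We give a short proof which uses no representation theory: the invariant state is bounded away from zero on non-zero projections. The same estimate yields a sharp bound on the dimension and the finiteness of orbits on discrete quantum spaces. We also give a direct derivation of the quantum Clifford theorem, and show by an example that orbits on direct sums of $\mathrm{II}_1$ factors can be infinite.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a compact group acts ergodically on a von Neumann algebra $\sM=M_n(\CC)\oplus\sN$. The translates of the summand $M_n(\CC)$ are again direct summands, and the invariant state gives all of them the same mass. So there are finitely many of them, and by ergodicity they exhaust $\sM$. For a compact quantum group this reasoning breaks down, because the action need not preserve the center. The conclusion that $\dim\sM<\infty$ nevertheless survives, by a theorem of De Commer, Kasprzak, Skalski and So{\l}tan (\cite[Theorem 3.4]{DKSS}). They used it to show that orbits on discrete quantum spaces are finite, in the course of extending Clifford's theory (\cite{clifford}) to quantum groups.

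The proof in \cite{DKSS}, the only one of the general statement known to us, is a piece of harmonic analysis. It builds a Hilbert $\mathrm{C}^*$-module of convolution operators, determines its structure from Peter--Weyl theory and Boca's theorem on finite multiplicities (\cite[Theorem 17]{boca}), and reaches a contradiction by comparing norms along infinitely many spectral subspaces. The purpose of this note is to show that none of these tools is needed. If $q\in\sM$ is a non-zero projection, then the component of $\alpha(q)$ over the summand $M_n(\CC)$ is a non-zero projection in $M_n(\CC)\tens\Linf(\GG)$. One of its diagonal entries therefore has norm at least $1/n$. On the other hand, invariance of the state $\varphi$ bounds each diagonal entry by a fixed multiple of $\varphi(q)$. Thus $\varphi(q)$ cannot be small, and $\sM$ has no room for infinitely many orthogonal projections.

The closest precursors concern commutative algebras. Huang showed that the invariant measure of an ergodic action on an infinite compact space has no atoms (\cite[Section 4.4]{huang}). In \cite[Theorem 4.15]{DKSS} ergodic actions on $\linf(\mathbb{N})$ are excluded by testing the invariance identity on a vector in the range of a non-zero projection, and for $n=1$ our estimate is essentially this idea. What we add is that it works over a matrix block, for arbitrary projections and with no assumption on $\sN$. The resulting lower bound is of the kind familiar from the work of Pimsner and Popa (\cite{PP}), although we use no index theory.

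The paper is arranged as follows. Section \ref{prelim} fixes notation and recalls the few standard facts we need. Section \ref{ergodic} contains the estimate (Lemma \ref{key}) and the finiteness theorem (Theorem \ref{main}), followed by the sharp dimension bound. In Section \ref{sums} we apply the estimate to orbits of actions on direct sums of factors, and give an example of an infinite orbit, contrary to an expectation expressed in \cite[Section 4.2]{DKSS}. In Section \ref{cliff} we recover the quantum Clifford theorem. No result of \cite{DKSS} is used in the proofs; references to that paper follow the numbering of its arXiv version.

\section{Notation and preliminaries}\label{prelim}

We write $\vtens$ for the tensor product of von Neumann algebras and $\prod$ for their $\ell^\infty$-direct sum. If $\omega$ is a positive normal functional, then the slice maps $\omega\tens\id$ and $\id\tens\omega$ are positive, and they are faithful when $\omega$ is.

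A compact quantum group $\GG$ is described by a von Neumann algebra $\Linf(\GG)$ with a coproduct $\Delta$ and a faithful normal state $\bh$, the Haar state, such that
\[
(\id\tens\bh)\Delta(a)=\bh(a)\I=(\bh\tens\id)\Delta(a),\qquad a\in\Linf(\GG)
\]
(see \cite{cqg,KV}). Until Section \ref{cliff} this is all we use about $\GG$.

An \emph{action} of $\GG$ on a von Neumann algebra $\sM$ is an injective normal unital $*$-homomorphism $\alpha:\sM\to\sM\vtens\Linf(\GG)$ with $(\alpha\tens\id)\alpha=(\id\tens\Delta)\alpha$. An element $x$ is \emph{invariant} if $\alpha(x)=x\tens\I$, and a normal state $\varphi$ is \emph{invariant} if
\[
(\varphi\tens\id)\alpha(x)=\varphi(x)\I,\qquad x\in\sM.
\]
The action is \emph{ergodic} if all invariant elements are scalar.

The averaging map $E=(\id\tens\bh)\alpha:\sM\to\sM$ is normal, unital and positive. It is faithful because $\alpha$ is injective and $\bh$ is faithful. Applying $\bh$ to the third, respectively the second, leg of the identity $(\alpha\tens\id)\alpha=(\id\tens\Delta)\alpha$ gives
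\begin{equation}\label{avg}
\alpha\bigl(E(x)\bigr)=E(x)\tens\I=(E\tens\id)\alpha(x),\qquad x\in\sM.
\end{equation}
Thus $E(x)$ is an invariant element, and $\omega\circ E$ is an invariant state for every normal state $\omega$. In particular, for an ergodic action we have $E=\varphi(\cdot)\I$ with $\varphi$ a faithful invariant normal state.

We also recall a textbook fact, together with its proof.

\begin{lemma}\label{fd}
Let $\varphi$ be a state on a von Neumann algebra $\sM$ and let $D>0$. If $\varphi(q)\geq1/D$ for all non-zero projections $q\in\sM$, then $\dim\sM\leq D^2$.
\end{lemma}

\begin{proof}
A family of pairwise orthogonal non-zero projections has at most $D$ members. Take such a family $q_1,\dotsc,q_r$ with $r$ largest possible. Then $\sum_aq_a=\I$ and each $q_a$ is minimal, so $q_a\sM q_a=\CC q_a$. If $0\neq v\in q_a\sM q_b$, we may rescale $v$ so that $vv^*=q_a$, and then every $x\in q_a\sM q_b$ satisfies $x=v(v^*x)\in\CC v$. Hence $\sM=\sum_{a,b}q_a\sM q_b$ has dimension at most $r^2$.
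\end{proof}

\section{Ergodic actions on algebras with a matrix summand}\label{ergodic}

In this section $\alpha$ is an action of $\GG$ on $\sM=M_n(\CC)\oplus\sN$, where $n\geq1$ and $\sN$ is an arbitrary von Neumann algebra. We let $\eta:\sM\to M_n(\CC)$ be the coordinate map and consider the $*$-homomorphism
\[
\beta=(\eta\tens\id)\alpha:\sM\longrightarrow M_n(\CC)\tens\Linf(\GG).
\]

\begin{lemma}\label{key}
Let $\varphi$ be an invariant normal state which is faithful on the summand $M_n(\CC)$. Let $\lambda_1,\dotsc,\lambda_n>0$ be the eigenvalues of the density matrix of $\varphi|_{M_n(\CC)}$ and put $D=\sum_k\lambda_k^{-1}$. Then $\varphi(q)\geq1/D$ for every projection $q\in\sM$ with $\beta(q)\neq0$.
\end{lemma}

\begin{proof}
Choose matrix units $e_{kl}$ in which the density matrix is diagonal. For positive $x\in\sM$ we have
\[
\varphi(x)\geq\varphi\bigl(\eta(x)\oplus0\bigr)=\sum_{k=1}^n\lambda_k\,\eta(x)_{kk},
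\]
so each of the normal functionals $\varphi-\lambda_k\,\eta(\cdot)_{kk}$ is positive. Write $P=\beta(q)=\sum_{k,l}e_{kl}\tens P_{kl}$. Slicing $\alpha(q)\geq0$ with these functionals and using invariance of $\varphi$, we get
\begin{equation}\label{diag}
0\leq\lambda_kP_{kk}\leq(\varphi\tens\id)\alpha(q)=\varphi(q)\I.
\end{equation}
Let $f_k=e_{kk}\tens\I$. Since $P$ is a non-zero projection and $\|Pf_kP\|=\|f_kP\|^2=\|f_kPf_k\|=\|P_{kk}\|$, it follows that
\begin{equation}\label{norm}
1=\|P\|=\Bigl\|\sum_{k=1}^nPf_kP\Bigr\|\leq\sum_{k=1}^n\|P_{kk}\|\leq D\,\varphi(q).
\end{equation}
This is the required bound.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{DKSS}}]\label{main}
If a compact quantum group acts ergodically on $\sM=M_n(\CC)\oplus\sN$, then $\dim\sM<\infty$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the faithful invariant normal state with $E=\varphi(\cdot)\I$. For any non-zero projection $q\in\sM$ we have
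\[
(\id\tens\bh)\beta(q)=\eta\bigl(E(q)\bigr)=\varphi(q)\I\neq0.
\]
Hence $\beta(q)\neq0$, and $\varphi(q)\geq1/D$ by Lemma \ref{key}. Lemma \ref{fd} now gives $\dim\sM\leq D^2$.
\end{proof}

This completes the proof of the finiteness theorem. The following refinement is not needed later.

\begin{proposition}\label{sharp}
In the situation of Theorem \ref{main} we have $\dim\sM\leq D$, with equality if and only if $\varphi$ is a trace.
\end{proposition}

\begin{proof}
Let $M_m(\CC)$ be any simple summand of $\sM$. Choose its matrix units $g_{ab}$ so that $\varphi(g_{ab})=\delta_{ab}\mu_a$, and put $D'=\sum_a\mu_a^{-1}$. Then
\[
q=\frac{1}{D'}\sum_{a,b=1}^m(\mu_a\mu_b)^{-1/2}\,g_{ab}\tens g_{ab}\in M_m(\CC)\tens\sM
\]
is a projection with $(\id\tens\varphi)(q)=\I/D'$. The proof of Theorem \ref{main} shows that $\beta$ is injective, so $P=(\id\tens\beta)(q)$ is a non-zero projection. View it as an $n\times n$ matrix over $M_m(\CC)\tens\Linf(\GG)$. As in \eqref{diag} we have $0\leq\lambda_kP_{kk}\leq(\id\tens\varphi)(q)\tens\I=\I/D'$, and as in \eqref{norm} this gives $1\leq D/D'$. Exchanging the two summands we find $D'=D$. By the Cauchy--Schwarz inequality
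\[
m^2\leq\Bigl(\sum_a\mu_a^{-1}\Bigr)\Bigl(\sum_a\mu_a\Bigr)=D\,\varphi\bigl(\I_{M_m(\CC)}\bigr),
\]
with equality exactly when all $\mu_a$ coincide. It remains to sum over the simple summands.
\end{proof}

The equality $D'=D$ met on the way is the known fact that the invariant state of an ergodic action on a finite-dimensional algebra is a $\delta$-form in the sense of Banica (\cite{banica}), with $\delta^2=D$.

\section{Actions on direct sums of factors}\label{sums}

We now drop ergodicity and turn to the orbit relation introduced in \cite[Section 4]{DKSS}. To keep the note self-contained we first derive its basic properties from the averaging map.

\subsection{The orbit relation}

Let $\alpha$ be any action of $\GG$ on a von Neumann algebra $\sM$. For a projection $p\in\sM$ let $s(p)$ be the support projection of $E(p)$. It is invariant, since the invariant elements form a von Neumann algebra containing $E(p)$. If $r$ is an invariant projection, then $E(rpr)=rE(p)r$, so faithfulness of $E$ gives
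\begin{equation}\label{supp}
rp=0\quad\Longleftrightarrow\quad r\,s(p)=0.
\end{equation}
Passing to complements, we see that $s(p)$ is the smallest invariant projection dominating $p$.

For the rest of this section let $\sM=\prod_{i\in\Ind}\sM_i$, with each $\sM_i$ a factor. Let $p_i\in\sM$ be the unit of $\sM_i$, let $\eta_i:\sM\to\sM_i$ be the coordinate map, and put $\beta_i=(\eta_i\tens\id)\alpha$ and $s_i=s(p_i)$. Following \cite{DKSS}, we write $i\Ralpha j$ if $\beta_j$ is non-zero on $\sM_i$, that is, if $\beta_j(p_i)\neq0$.

\begin{proposition}[{cf.~\cite[Theorem 4.4]{DKSS}}]\label{orbits}
We have $i\Ralpha j$ if and only if $s_i=s_j$. In particular $\Ralpha$ is an equivalence relation. Moreover
\[
s_j=\sum_{i\Ralpha j}p_i\qquad\text{and}\qquad\ker\beta_j=(\I-s_j)\sM.
\]
\end{proposition}

\begin{proof}
Since $(\id\tens\bh)\beta_j(p_i)=\eta_j\bigl(E(p_i)\bigr)$ and $\bh$ is faithful, \eqref{supp} gives
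\[
i\Ralpha j\quad\Longleftrightarrow\quad p_js_i\neq0\quad\Longleftrightarrow\quad s_js_i\neq0.
\]
Thus $\Ralpha$ is symmetric, and $s_j\leq w_j$, where $w_j=\sum_{i\Ralpha j}p_i$. The kernel of $\beta_j$ is a $\sigma$-weakly closed ideal in a product of factors, so it equals $(\I-w_j)\sM$. It contains $\I-s_j$, because $\beta_j(\I-s_j)=\eta_j(\I-s_j)\tens\I=0$. Hence $s_j=w_j$.

If $i\Ralpha j$, then $p_i\leq s_j$, so $s_i\leq s_j$ by minimality, and $s_i=s_j$ by symmetry. Conversely, $s_i=s_j$ implies $s_js_i\neq0$.
\end{proof}

\subsection{Finite and infinite orbits}

When all the factors are finite-dimensional, the next result is \cite[Theorem 4.6]{DKSS}. Lemma \ref{key} applies directly, so no reduction to the ergodic case is required.

\begin{theorem}\label{finite}
If $\sM_j$ is finite-dimensional, then the class of $j$ is finite and $\sM_i$ is finite-dimensional for all $i\Ralpha j$.
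\end{theorem}

\begin{proof}
Let $\mathrm{tr}$ be the normalized trace of $\sM_j$. The normal state $\varphi=\mathrm{tr}\circ\eta_j\circ E=(\mathrm{tr}\tens\bh)\beta_j$ is invariant by \eqref{avg}. By Proposition \ref{orbits}, $\beta_j$ is injective on $s_j\sM=\prod_{i\Ralpha j}\sM_i$. Hence $\varphi$ restricts to a faithful state on this algebra, and in particular it is faithful on $\sM_j$. Lemma \ref{key} gives $\varphi(q)\geq1/D$ for all non-zero projections $q\in s_j\sM$, so $s_j\sM$ is finite-dimensional by Lemma \ref{fd}.
\end{proof}

The authors of \cite{DKSS} expected orbits to be finite for arbitrary factors. The following example shows that some restriction is necessary. Infinite products of almost full projections in direct sums of finite groups are a familiar device (see e.g.~\cite{vaes}), and we claim no novelty for the decomposition of the group von Neumann algebra itself.

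\begin{example}
For $k\geq1$ let $r_k=2^{k+1}$ and let $F_k$ be the $ax+b$ group of the field with $r_k$ elements. It has order $r_k(r_k-1)$, and $\CC[F_k]\cong\CC^{r_k-1}\oplus M_{r_k-1}(\CC)$. The unit $z_k$ of the last summand has canonical trace $1-1/r_k$. Put $K=\bigoplus_kF_k$. The group von Neumann algebra $L(K)$, with its canonical trace $\tau$, is the tracial infinite tensor product of the algebras $\CC[F_k]$. The central projections $y_m=\prod_{k>m}z_k$ increase to $\I$, since $\tau(\I-y_m)\leq\sum_{k>m}1/r_k$. Moreover
\[
y_mL(K)\cong\CC[F_1\times\dotsb\times F_m]\tens\overline{\bigotimes_{k>m}}\,M_{r_k-1}(\CC)
\]
is a direct sum of $r_1\dotsm r_m$ factors of type $\mathrm{II}_1$. Therefore $L(K)$ is a direct sum of infinitely many $\mathrm{II}_1$ factors.

Let $\GG$ be the dual of $K$, so that $\Linf(\GG)=L(K)$ and $\bh=\tau$, and let $\alpha=\Delta$. Then $E=\tau(\cdot)\I$, so the action is ergodic and $s_i=\I$ for all $i$. By Proposition \ref{orbits} the factors form a single infinite class.
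\end{example}

\section{Application to Clifford theory}\label{cliff}

Let $\Gamma$ be the discrete quantum group dual to $\GG$. Thus $\linf(\Gamma)=\prod_\iota M_{n_\iota}(\CC)$, where $\iota$ runs over the classes of irreducible unitary representations $U^\iota$ of $\GG$. The unitary $\ww=(U^\iota)_\iota\in\linf(\Gamma)\vtens\Linf(\GG)$ defines the adjoint action
\[
\ad(x)=\ww(x\tens\I)\ww^*,\qquad x\in\linf(\Gamma).
\]
By Schur's lemma its invariant elements are exactly the central ones.

Let $\sM\subset\linf(\Gamma)$ be a unital von Neumann subalgebra with $\ad(\sM)\subset\sM\vtens\Linf(\GG)$, and let $\alpha=\ad|_\sM$. Having a separating family of finite-dimensional normal representations, $\sM$ is a product of matrix algebras $\sM_i$, so Section \ref{sums} applies to it.

There are two main instances. One is $\sM=\linf(\widehat{\HH})$ for a normal closed quantum subgroup $\HH$ of $\GG$, where the inclusion above is the definition of normality. The other is
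\[
\sM=\linf(\Lambda\backslash\Gamma)=\bigl\{x\in\linf(\Gamma)\;\big|\;\gamma(x)=\I\tens x\bigr\},\qquad\gamma=(\pi\tens\id)\Delta_\Gamma,
\]
for a quantum subgroup $\Lambda$ of $\Gamma$ with restriction map $\pi:\linf(\Gamma)\to\linf(\Lambda)$. Here our convention is $(\Delta_\Gamma\tens\id)\ww=\ww_{23}\ww_{13}$. With $V=(\pi\tens\id)\ww$ and $x\in\sM$ we then have
\[
(\gamma\tens\id)\,\ad(x)=\ww_{23}V_{13}(\I\tens x\tens\I)V_{13}^*\ww_{23}^*=\I\tens\ad(x),
\]
so that indeed $\ad(x)\in\sM\vtens\Linf(\GG)$.

\begin{theorem}[{cf.~\cite[Theorems 5.2 and 5.4]{DKSS}}]
All classes of $\Ralpha$ are finite, and for each $j$ the projection $\sum_{i\Ralpha j}p_i$ is the central support of $p_j$ in $\linf(\Gamma)$. Central supports belonging to different classes are orthogonal. The irreducible constituents of the restriction to $\sM$ of an irreducible normal representation of $\linf(\Gamma)$ form exactly one class.
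\end{theorem}

\begin{proof}
Finiteness follows from Theorem \ref{finite}. The element $E(p_j)$, and hence its support $s_j$, is the same whether computed for $\alpha$ or for $\ad$. By \eqref{supp} applied to $\ad$, the projection $s_j$ is therefore the smallest central projection of $\linf(\Gamma)$ dominating $p_j$. By Proposition \ref{orbits} it equals $\sum_{i\Ralpha j}p_i$, so the distinct projections $s_j$ are pairwise orthogonal and add up to $\I$. A minimal central projection $z$ of $\linf(\Gamma)$ thus lies under exactly one of them, say $s_j$. Finally, $zp_i\neq0$ if and only if $z\leq s_i$, that is, if and only if $i\Ralpha j$.
\end{proof}

\end{document}
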